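\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ranking}{\textsc{Ranking}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xm}{\mathbf{x}_{-u^*}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\title{A Short Proof of a $9/16$-Approximation\\ for Ranking on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper concerns \ranking{}, the randomized greedy matching algorithm of Karp, Vazirani, and Vazirani [STOC 1990], on graphs that need not be bipartite. Derakhshan, Roghani, Saneian, and Yu [SODA 2026] proved that its approximation ratio is at least $0.5469$, and Derakhshan and Yu [2026] raised the bound to $0.560$. Both proofs reduce the problem to a large linear program, which is then solved by computer.

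We give a short, self-contained proof that the ratio is at least $9/16=0.5625$, which implies both bounds. The proof shares the gain of each matched edge according to the \emph{ratio} of the random priorities of its endpoints. The only calculations are a few elementary integrals and one completed square.

\section{Introduction}

\ranking{} puts the vertices of a graph in a uniformly random order and visits them one at a time. A vertex that is still free at its turn is matched to its earliest free neighbor, if it has one. The algorithm goes back to Karp, Vazirani, and Vazirani~\cite{KVV}, and this version for general graphs to Goel and Tripathi~\cite{GT}. Its guarantees apply to \emph{oblivious matching} and to \emph{online matching with random vertex arrivals}, since it can be run in both models (see~\cite{DRSY}).

On bipartite graphs, the approximation ratio is at least $0.696$~\cite{MY} and at most $0.727$~\cite{KMT}. On general graphs, lower bounds of $0.523$~\cite{CCWZ} and $0.526$~\cite{CCW} were followed by the bound $0.5469$ of Derakhshan, Roghani, Saneian, and Yu~\cite{DRSY}. Their proof ends in a factor-revealing linear program (LP) that takes about 15 hours to solve. Derakhshan and Yu~\cite{DY} added compensation payments to third vertices and obtained $0.560$, again by solving an LP. A simple combinatorial analysis is also known~\cite{DRSYsimple}, but it gives only $0.505$.

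\paragraph{Our Contribution.} We prove the theorem of~\cite{DRSY}, with a better constant, by an argument that can be checked by hand. No earlier result is used without proof.

\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\begin{theorem}\label{thm:main}
On every graph, the expected size of the matching found by \ranking{} is at least $9/16=0.5625$ times the size of a maximum matching.
\end{theorem}
\end{tcolorbox}

\section{Our Techniques}

We follow the gain-sharing method of Devanur, Jain, and Kleinberg~\cite{DJK}. Each matched edge splits one unit of gain between its endpoints, and we show that any two adjacent vertices $u,u^*$ together expect at least $9/16$.

\paragraph{Backups and Suitors.} The difficulty in general graphs is that adding $u^*$ to the graph can leave $u$ unmatched. Two ideas of~\cite{DRSY} address this, and we use both. First, it cannot happen if $u$ has a \emph{backup}, a vertex it would take if its match were deleted. Second, if $u$ has no backup, then its match can be moved later in the order without changing the output. We express these ideas through stable matchings. In place of a backup, we ask for a \emph{suitor}: a neighbor that would rather be matched to $u$. Each of the two facts then takes a few lines to prove.

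\paragraph{Removing the Later Endpoint.} In~\cite{DRSY}, the vertices are randomly partitioned into buyers and items, and the endpoint removed for the analysis is the item. We instead remove whichever of $u,u^*$ comes later, because putting it back cannot hurt the earlier one. This makes the partition unnecessary. It also lets us use suitors on both sides of the edge. Call an endpoint \emph{safe} if it has a suitor when the other endpoint is removed. Our main estimate is
\begin{equation}\label{eq:plan}
\E[\text{gain of $u$ and $u^*$}]\;\ge\;\frac12+\frac18\,\Pr[\text{the earlier endpoint is unsafe, or both are safe}].
\end{equation}
Once the priorities of all other vertices are fixed, the two endpoints are safe independently. This forces the probability in~\eqref{eq:plan} to be at least $1/2$.

\paragraph{Choosing the Gain-sharing Function.} Our shares depend only on the ratio of the two priorities. Thus the estimate is the same for every priority of $u$, and two inequalities in one variable replace the LP. For bipartite graphs, gains depending on both endpoints were used by Huang et al.~\cite{HTWZ}, who also vary the two endpoints with everything else fixed. A different rule depending on a ratio of vertex scores appears in the work of Peng and Tang~\cite{PT}.

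\section{Preliminaries}

Let $G=(V,E)$ be a finite simple graph. Each vertex $v$ draws an independent uniform \emph{priority} $x_v\in(0,1)$, and the vertices are ordered by \emph{decreasing} priority. We ignore ties, which have probability zero. We write $\R(G)$ for the output of \ranking{}, and $\R(G-v)$ for its output with $v$ deleted and the other priorities unchanged.

\paragraph{Greedy Probing View.} Sort the edges by their earlier endpoint, breaking ties by their later endpoint. \ranking{} scans the edges in this order and takes each edge whose endpoints are both free. Indeed, a vertex that is free at its turn has no free earlier neighbor. Of two edges $vw$ and $vw'$, the edge $vw$ comes first exactly when $x_w>x_{w'}$.

\begin{definition}[Suitors and stability]
For a matching $M$, let $p_M(v)$ be the priority of the match of $v$, with $p_M(v)=0$ if $v$ is unmatched. A neighbor $w$ of $v$ is a \emph{suitor} of $v$ in $M$ if $p_M(w)<x_v$. The matching is \emph{stable} if no two vertices are suitors of each other.
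\end{definition}

The next fact is the familiar link between greedy and stable matchings when all pairs are ranked in a common order (see, e.g.,~\cite{ALMO}).

\begin{fact}\label{fact:stable}
$\R(G)$ is the unique stable matching of $G$.
\end{fact}
\begin{proof}
The endpoints of an edge are suitors of each other exactly when the edge is not in $M$ and meets no earlier edge of $M$. So $M$ is stable if and only if every edge outside $M$ meets an earlier edge of $M$. The greedy matching has this property, and by induction along the edge order it is the only matching that does.
\end{proof}

\section{Structural Properties of \ranking{}}

From now on, fix an edge $uu^*$ of $G$. Let $M=\R(G)$ and $M'=\R(G-u^*)$, and write $p=p_M$ and $p'=p_{M'}$. Suitors in $M'$ are always taken in the graph $G-u^*$. The three statements in this section correspond to Lemma~4.1, statements~4.2--4.4, and Lemma~4.7 of~\cite{DRSY}. The first is standard; see also~\cite{CCW,HKTWZZ}.

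\subsection{Alternating Path Lemma}

\begin{lemma}\label{lem:path}
The symmetric difference $M\oplus M'$ is a path $u^*=u_0,u_1,\dots,u_k$, possibly with $k=0$. Its edges alternate between $M$ and $M'$, starting with $M$, and $x_{u_i}>x_{u_{i+2}}$ for $0\le i\le k-2$.

Consequently, a vertex $w\ne u^*$ has $p(w)>p'(w)$ if and only if $w=u_i$ for an odd $i$, and $p(w)<p'(w)$ if and only if $w=u_i$ for an even $i$.
\end{lemma}
\begin{proof}
In $M\oplus M'$ all degrees are at most two, and $u^*$ has degree at most one. Let $e\in M\oplus M'$ be an edge not containing $u^*$. It is an edge of both graphs and is missing from one of the two matchings, so it meets an earlier edge $e'$ of that matching. Since $e'$ meets $e$, it is not in the other matching, and hence $e'\in M\oplus M'$.

From any edge of $M\oplus M'$ we can therefore step to earlier and earlier adjacent edges until we reach the edge at $u^*$. So $M\oplus M'$ is a single alternating path from $u^*$. Starting the steps from its last edge shows that $u_iu_{i+1}$ precedes $u_{i+1}u_{i+2}$, that is, $x_{u_i}>x_{u_{i+2}}$.

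Finally, set $x_{u_{k+1}}=0$. For $1\le i\le k$, the pair $(p(u_i),p'(u_i))$ is $(x_{u_{i-1}},x_{u_{i+1}})$ if $i$ is odd and $(x_{u_{i+1}},x_{u_{i-1}})$ if $i$ is even. Off the path, $p$ and $p'$ agree.
\end{proof}

\subsection{Comparing $\R(G)$ and $\R(G-u^*)$}

\begin{claim}\label{claim:insert}
The following hold.
\begin{enumerate}
\item If $x_{u^*}<x_u$, then $p(u)\ge p'(u)$.
\item If $x_{u^*}>p'(u)$, then $p(u^*)\ge x_u$.
\item If $u$ has a suitor in $M'$, then $u$ is matched in both $M'$ and $M$.
\end{enumerate}
\end{claim}
\begin{proof}
We use Lemma~\ref{lem:path} throughout.

(1) If $p(u)<p'(u)$, then $u=u_i$ for an even $i\ge2$, so $x_u<x_{u^*}$.

(2) If $p(u)>p'(u)$, then $u=u_i$ for an odd $i$, so $p(u^*)=x_{u_1}\ge x_u$. Otherwise $p(u)<x_{u^*}$, so $u$ is a suitor of $u^*$ in $M$, and stability gives $p(u^*)\ge x_u$.

(3) Let $w$ be the suitor, so that $p'(w)<x_u$. Stability of $M'$ gives $p'(u)\ge x_w>0$. Suppose that $p(u)=0$. Then $u=u_k$ and $k$ is even. Also, $u$ is a suitor of $w$ in $M$, so $p(w)\ge x_u>p'(w)$. Hence $w=u_i$ for an odd $i<k$. But then $p'(w)=x_{u_{i+1}}\ge x_{u_k}=x_u$, a contradiction.
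\end{proof}

\subsection{Lowering the Priority of a Match}

\begin{lemma}\label{lem:lower}
Suppose that $uv\in M'$ and $u$ has no suitor in $M'$. If $x_v$ is lowered and the other priorities are kept, then $\R(G-u^*)$ does not change, and $u$ still has no suitor in it.
\end{lemma}
\begin{proof}
Keep the matching $M'$ and lower $x_v$. Among the numbers $x_z$ and $p'(w)$, only $x_v$ and $p'(u)$ change, and both decrease. So an inequality $p'(w)<x_z$ can turn from false to true only if $w=u$. In particular, $u$ gains no suitor. A new pair of mutual suitors would have to contain $u$, so there is none. Thus $M'$ remains stable, and Fact~\ref{fact:stable} applies.
\end{proof}

\section{Ratio-Based Gain Sharing}

Define
\[
f(\lambda)=\begin{cases}(5+3\lambda^2)/16,&0<\lambda\le1,\\[2pt] (11-3\lambda^{-2})/16,&\lambda\ge1.\end{cases}
\]
This function is increasing, is at least $5/16$, and satisfies $f(\lambda)+f(1/\lambda)=1$. The \emph{gain} of a vertex $v$ is $g(v)=f(p(v)/x_v)$ if $v$ is matched in $M$, and $g(v)=0$ otherwise. The two gains on each edge of $M$ add up to one, so
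\begin{equation}\label{eq:total}
\sum_{v\in V}g(v)=|M|.
\end{equation}
All further properties of $f$ that we need concern the function
\[
F(\lambda)=f(\lambda)+\int_{\min\{\lambda,1\}}^1 f(1/\rho)\,d\rho .
\]

\begin{fact}\label{fact:F}
For all $\lambda>0$ and $m>0$,
\[
\text{\rm(a)}\quad F(\lambda)\ge\frac12+\frac18\max\{1-\lambda,0\},
\qquad\qquad
\text{\rm(b)}\quad \frac1m\int_0^mF(\lambda)\,d\lambda\ge\frac58 .
\]
\end{fact}
\begin{proof}
For $\lambda\ge1$ we have $F(\lambda)=f(\lambda)\ge1/2$. For $\lambda\le1$,
\[
16F(\lambda)=15-11\lambda+3\lambda^2+\lambda^3=8+2(1-\lambda)+(1-\lambda)^2(5+\lambda).
\]
This proves (a). The cubic is decreasing on $(0,1]$, so it suffices to prove (b) for $m\ge1$. In that range,
\[
16\int_0^mF(\lambda)\,d\lambda=\frac{43}{4}+11(m-1)-3\Big(1-\frac1m\Big)=10m+\Big(m+\frac3m-\frac{13}{4}\Big)\ge10m,
\]
because $m+3/m\ge2\sqrt3>13/4$.
\end{proof}

\section{Lower Bounding Gains for Fixed $\xm$}

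Let $\Gamma=g(u)+g(u^*)$, and let $\xm$ be the vector of all priorities except $x_{u^*}$.

\begin{definition}[Safe endpoints]
The vertex $u$ is \emph{safe} if it has a suitor in $\R(G-u^*)$. The vertex $u^*$ is \emph{safe} if it has a suitor in $\R(G-u)$. An endpoint that is not safe is \emph{unsafe}.
\end{definition}

In this section we fix $\xm$. This determines $M'$, the ratio $\lambda=p'(u)/x_u$, and whether $u$ is safe. We also condition on $x_{u^*}<x_u$, so that $\rho=x_{u^*}/x_u$ is uniform in $(0,1)$.

\begin{claim}\label{claim:fixed}
The following hold.
\begin{enumerate}
\item If $u$ is unmatched in $M'$, then $\E_\rho[\Gamma]\ge5/8$.
\item If $u$ is matched in $M'$, then $\E_\rho[\Gamma]\ge F(\lambda)$.
\item If $u$ is safe, then $\E_\rho[\Gamma]\ge\frac12+\frac18\Pr_\rho[u^*\text{ is safe}]$.
\end{enumerate}
\end{claim}
\begin{proof}
By Claim~\ref{claim:insert}(2) and the monotonicity of $f$,
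\begin{equation}\label{eq:later}
g(u^*)\ge f(1/\rho)=\frac{11-3\rho^2}{16}\qquad\text{whenever }\rho>\lambda .
\end{equation}

(1) Here $\lambda=0$, and integrating~\eqref{eq:later} over $(0,1)$ gives $10/16$.

(2) By Claim~\ref{claim:insert}(1), $g(u)\ge f(\lambda)$ for every $\rho$. Adding the integral of~\eqref{eq:later} gives $F(\lambda)$.

(3) By Claim~\ref{claim:insert}(3), $u$ is matched in $M'$, so the calculation in part (2) applies. It counted no gain for $u^*$ when $\rho\le\lambda$. However, a safe $u^*$ is matched in $M$, by Claim~\ref{claim:insert}(3) with the endpoints exchanged, and so gains at least $5/16>1/8$. Using Fact~\ref{fact:F}(a),
\begin{align*}
\E_\rho[\Gamma]&\ge F(\lambda)+\tfrac18\Pr\nolimits_\rho[\rho\le\lambda,\ u^*\text{ is safe}]\\
&\ge\tfrac12+\tfrac18\Pr\nolimits_\rho[\rho>\lambda]+\tfrac18\Pr\nolimits_\rho[\rho\le\lambda,\ u^*\text{ is safe}]\\
&\ge\tfrac12+\tfrac18\Pr\nolimits_\rho[u^*\text{ is safe}].\qedhere
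\end{align*}
\end{proof}

\section{Expectation over $\xm$}

We now let all priorities be random. Let $D$ be the event $x_{u^*}<x_u$.

\begin{lemma}\label{lem:half}
$\E\big[(\Gamma-\tfrac12)\one_D\big]\ge\frac18\Pr[D,\ u\text{ is unsafe}]+\frac18\Pr[D,\ u\text{ and }u^*\text{ are safe}]$.
\end{lemma}
\begin{proof}
By Claim~\ref{claim:fixed}(3), the outcomes in which $u$ is safe contribute at least the second term. Split the remaining outcomes according to the match of $u$ in $M'$. Let $C_\bot$ be the event that $u$ is unsafe and unmatched in $M'$. For each neighbor $v\ne u^*$ of $u$, let $C_v$ be the event that $u$ is unsafe and $uv\in M'$. These events depend only on $\xm$. It suffices to show that $\E[\Gamma\mid D\cap C]\ge5/8$ for each such event $C$ of positive probability.

For $C_\bot$ this is Claim~\ref{claim:fixed}(1). For $C_v$, fix all priorities other than $x_v$ and $x_{u^*}$. By Lemma~\ref{lem:lower}, the values of $x_v$ for which $C_v$ holds form an interval $(0,\theta)$, up to finitely many points. We may assume $\theta>0$, as otherwise these priorities contribute nothing. The event $D$ does not involve $x_v$. Hence, conditioned on $D\cap C_v$, the ratio $\lambda=x_v/x_u$ is uniform in $(0,\theta/x_u)$. By Claim~\ref{claim:fixed}(2) and Fact~\ref{fact:F}(b), the conditional expectation of $\Gamma$ is at least $5/8$. Averaging over the fixed priorities completes the proof.
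\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding Lemma~\ref{lem:half} to the same statement with $u$ and $u^*$ exchanged gives~\eqref{eq:plan}, namely
\[
\E[\Gamma]\ge\frac12+\frac18\Big(\Pr[x_{u^*}<x_u,\ u\text{ unsafe}]+\Pr[x_u<x_{u^*},\ u^*\text{ unsafe}]+\Pr[\text{both safe}]\Big).
\]
To bound the three probabilities, fix all priorities other than $x_u$ and $x_{u^*}$. Whether $u$ is safe now depends only on $x_u$, and whether $u^*$ is safe depends only on $x_{u^*}$. Let $S,T\subseteq(0,1)$ be the sets of priorities at which $u$ and $u^*$, respectively, are unsafe. They are finite unions of intervals, of total lengths $s$ and $t$, say. Among sets of length $s$, the integral of $x$ is smallest on $(0,s)$. The three conditional probabilities therefore add up to
\[
\int_Sx\,dx+\int_Tx\,dx+(1-s)(1-t)\;\ge\;\frac{s^2}{2}+\frac{t^2}{2}+(1-s)(1-t)\;=\;\frac{1+(1-s-t)^2}{2}\;\ge\;\frac12 .
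\]
Thus $\E[g(u)+g(u^*)]\ge\frac12+\frac1{16}=\frac9{16}$ for every edge $uu^*$ of $G$. Let $M^*$ be a maximum matching. Since gains are nonnegative, \eqref{eq:total} gives
\[
\E\big[|\R(G)|\big]\;\ge\sum_{uu^*\in M^*}\E[g(u)+g(u^*)]\;\ge\;\frac9{16}\,|M^*|.\qedhere
\]
\end{proof}

\end{document}
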